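\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{exs}{Examples}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp distance estimates in Wiener's Tauberian theorem\\ for functions and operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
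We strengthen the Tauberian theorems of Fulsche, Luef and Werner to distance estimates. The theorem for ideals becomes an isometric identity exactly on those locally compact abelian groups which are metrizable or $\sigma$-compact. In the theorem for a separable algebra on $\R^d$, the best constant is $2r-1$, where $r$ is a Cantor--Bendixson type rank of the associated compactification. For operators, we prove the same identity and an estimate with best constant between $\sqrt r$ and $2r-1$. We also solve a problem on the equicontinuity of limit functions and find the largest operator algebras containing the uniformly continuous operators on which Pitt's theorem holds.
\end{abstract}

\section{Introduction}

Werner's \emph{quantum harmonic analysis} \cite{W} carries convolution and Wiener's approximation theorem over from functions to operators. Luef and Skrettingland \cite{LS} used it to prove an operator version of Wiener's Tauberian theorem. Fulsche, Luef and Werner \cite{FLW} then generalized both the classical and the operator theorem by means of limit functions and limit operators.

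To describe their results, let $G$ be a locally compact abelian group and $\A\supset C_0(G)$ a translation-invariant unital $C^*$-algebra of bounded uniformly continuous functions. Let $\A_3$ be the space of those $f\in L^\infty(G)$ whose translates extend weak$^*$ continuously to the compactification of $G$ determined by $\A$. Suppose that $S\subset L^1(G)$ is \emph{regular}, i.e., its translates span a dense subspace. The first main theorem \cite[Theorem 2.15]{FLW} states that
\[
g*f\in\A\ \text{ for every } g\in S\quad\Longleftrightarrow\quad f\in\A_3 .
\]
The second \cite[Theorem 2.17]{FLW} is the same equivalence for an invariant closed ideal $\I\subset\A$ and the space $\I_3$ of those $f\in\A_3$ whose limit functions vanish on the hull $I$ of $\I$. The versions in \cite{FLW} with further regularity conditions on $f$ reduce to these two. Since then, Fulsche and Hagger \cite{FH} have developed the Fredholm theory of limit operators on abelian phase spaces, and Wendt \cite{We} has extended the theorem of \cite{LS} to certain actions on von Neumann algebras.

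These Tauberian theorems are qualitative. We ask whether $f$ must be \emph{close} to $\A_3$ when its convolutions are \emph{close} to $\A$. For a closed invariant subspace $\mathcal D$, put
\[
\delta_{\mathcal D}(f):=\sup_{\|g\|_{L^1}\le1}\dist(g*f,\mathcal D).
\]
The supremum does not change if $g$ is restricted to the span of the translates of a regular set. Thus the theorems above describe the case $\delta_{\mathcal D}(f)=0$. For ideals we prove
\[
\dist(f,\I_3)=\delta_\I(f)=\sup_{x\in I}\|\alpha_x(f)\|_\infty,\qquad f\in\A_3,
\]
where the $\alpha_x(f)$ are the limit functions. This holds if $G$ is metrizable or $\sigma$-compact, and fails on every other group (Theorem \ref{thm:ideal}). For algebras there is no universal estimate. Instead, for every separable $\A$ on $\R^d$, the best constant is the one in
\[
\dist(f,\A_3)\le\big(2r(\A)-1\big)\,\delta_\A(f),\qquad f\in L^\infty(\R^d)
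\]
(Theorem \ref{thm:main}). Here the rank $r(\A)\in\{1,2,\dots,\infty\}$ measures how the orbits in the compactification accumulate on each other. All values occur.

For operators on a separable Hilbert space, the identity for ideals holds unchanged (Theorem \ref{thm:opideal}). On the phase space $\R^{2d}$, the best constant for a separable algebra lies between $\sqrt{r(\A)}$ and $2r(\A)-1$ (Theorem \ref{thm:opmain}). So an estimate again exists exactly when the rank is finite, although we do not determine the exact operator constant.

We also answer two questions from \cite{FLW}. The first, posed at the end of Section 2 there, is whether limit functions that are all uniformly continuous must be uniformly equicontinuous (Proposition \ref{prop:open}). The second, from the introduction there, asks for the optimal class of operators in Pitt's refinement of Wiener's theorem. Consider bimodules over the algebra $\mathcal C_1$ of uniformly continuous operators which contain the identity. We show that $\mathcal C_1$ is the only one on which the Tauberian condition implies compactness. We also find the largest one on which it implies strong$^*$ decay at infinity. On $L^2(\R)$ this is strictly larger than the class of slowly oscillating operators of \cite{FLW} (Theorem \ref{thm:pitt}).

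The constant $2r-1$ has a precedent in Banach space theory. Following Amir \cite{Am}, Baker \cite{Ba} showed that the separable projection constant of $C(\omega^n)$ is $2n+1$. Trees were used for related extension problems in \cite{CCKY}. Our induction and our trees are modelled on these ideas. The additional difficulty is that every construction must commute with translations. We overcome it by an equivariant extension theorem, whose proof adapts Arveson's patching of liftings \cite{Ar}; compare the asymptotically equivariant liftings of \cite{FGT}.

Section \ref{sec:cl} treats functions and Section \ref{sec:q} treats operators. A list of notation follows at the end.

\section{Distance estimates in the classical Tauberian theorem}\label{sec:cl}

Let $G$ be a non-compact locally compact abelian group and $\alpha_t(f)=f(\cdot-t)$. As in \cite{FLW}, $L^\infty(G)$ means the dual of $L^1(G)$. A \emph{flow} is a compact Hausdorff space $Z$ with a jointly continuous action $(x,t)\mapsto x+t$ of $G$. For a function $\varphi$ on $Z$ and $x\in Z$ we write
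\[
\varphi^x(t):=\varphi(x-t),\qquad t\in G.
\]

Fix a translation-invariant unital $C^*$-algebra $\A\subset\BUC(G)$. For now it need not contain $C_0(G)$. The maximal ideal space $X$ of $\{f(-\,\cdot):f\in\A\}$ is a flow in which the point evaluations $t\in G$ form a dense orbit, and $\varphi\mapsto\varphi^0$ maps $C(X)$ isomorphically onto $\A$. An invariant closed ideal $\I\subset\A$ consists of the $\varphi^0$ with $\varphi$ vanishing on a closed invariant set $I\subset X$.

We say that $f\in\A_3$ if $t\mapsto\alpha_t(f)$ extends to a weak$^*$ continuous map $X\ni x\mapsto\alpha_x(f)$. We say that $f\in\I_3$ if in addition $\alpha_x(f)=0$ on $I$. These are the spaces $\A_3(\tau_{w^*})$ and $\I_3(\tau_{w^*})$ of \cite{FLW}. They contain $\A$ and $\I$, respectively, because $\alpha_x(\varphi^0)=\varphi^x$. Since $g*f(-t)=(g*\alpha_t(f))(0)$, we have $f\in\A_3$ if and only if $L^1(G)*f\subset\A$, and likewise for $\I$. In particular,
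\begin{equation}\label{eq:easy}
\delta_\A(f)\le\dist(f,\A_3),\qquad \delta_\I(f)\le\dist(f,\I_3).
\end{equation}

\subsection{Compatible families of limit functions}

A \emph{compatible family} on a flow $Z$ is a bounded weak$^*$ continuous map $\omega:Z\to L^\infty(G)$ which is \emph{covariant}: $\omega(x+t)=\alpha_t(\omega(x))$. Unlike \cite{F,FLW}, we require no equicontinuity. Let $\F(Z)$ be the space of these maps with the supremum norm. Evaluation at $0$ identifies $\F(X)$ isometrically with $\A_3$.

\begin{thm}\label{thm:ext}
Let $G$ be metrizable, $Z$ a flow and $I\subset Z$ closed and invariant. Then every $\omega\in\F(I)$ has an extension in $\F(Z)$ of the same norm.
\end{thm}

With a view to Section \ref{sec:q}, we avoid using the commutativity of $L^\infty(G)$. Let it act on $L^2(G)$, and let $\F_s(Z)\subset\F(Z)$ be the unital $C^*$-algebra of strong$^*$ continuous families. It contains $x\mapsto\varphi^x$ for each $\varphi\in C(Z)$. We need two properties.
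\begin{enumerate}
\item[(P1)] For $\omega\in\F(I)$ and $g\in L^1(G)$, the family $g*\omega$ extends to an element of $\F_s(Z)$.
\item[(P2)] For compact $K\subset Z\setminus I$ there is a net of $u\in\F_s(Z)$ with $0\le u\le1$ and $u|_I=0$, along which $\sup_{x\in K}\langle(1-u(x))\zeta,\zeta\rangle\to0$ for every vector $\zeta$.
\end{enumerate}
For (P1), write $g*\omega(x)=\varphi^x$ with $\varphi(x)=(g*\omega(x))(0)$, and extend $\varphi$ by Tietze's theorem. For (P2), take $u(x)=\varphi^x$, where $0\le\varphi\le1$, $\varphi=0$ on $I$, $\varphi=1$ on $K-L$, and $L$ runs through the compact subsets of $G$.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Assume $\|\omega\|=1$. Choose a sequence $(a_k)$ in the unit ball of the predual whose translates span a dense subspace; a sequential approximate identity will do. Put $p_n(b)=\max_{k\le n}|\langle a_k,b\rangle|$. Translations act continuously on the predual, so there are probability densities $g_n$ with $p_n(g_n*b-b)\le2^{-n}\|b\|$ for all $b$.

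Restriction to $I$ is a $*$-homomorphism on $\F_s(Z)$. Hence, by (P1), $g_n*\omega$ has an extension $\nu_n$ in the unit ball of $\F_s(Z)$. Starting from $\omega_1=\nu_1$, we construct extensions $\omega_n$ of $g_n*\omega$ in this ball such that
\begin{equation}\label{eq:cauchy}
\sup_{x\in Z}p_n\big(\omega_{n+1}(x)-\omega_n(x)\big)\le2^{2-n}.
\end{equation}
Suppose that $\omega_n$ is given. For $u\in\F_s(Z)$ with $0\le u\le1$ and $u|_I=0$, the element
\[
\theta_u=u^{1/2}\omega_nu^{1/2}+(1-u)^{1/2}\nu_{n+1}(1-u)^{1/2}
\]
is a contraction extending $g_{n+1}*\omega$. By the choice of the $g_n$, the compact set
\[
K_u=\{x\in Z:\ p_n(\theta_u(x)-\omega_n(x))\ge2^{1-n}\}
\]
misses $I$. Since $(1-u^{1/2})^2\le1-u$, for unit vectors $\zeta,\zeta'$ we have, at each point of $Z$,
\[
|\langle(\theta_u-\omega_n)\zeta,\zeta'\rangle|\le2\|(1-u)^{1/2}\zeta\|+\|(1-u)^{1/2}\zeta'\|.
\]
Each $a_k$ is a norm limit of finite sums of vector functionals. So (P2) lets us make $K_u$ disjoint from any prescribed compact subset of $Z\setminus I$. Choose successively $2^n$ elements $u$ with pairwise disjoint sets $K_u$, and let $\omega_{n+1}$ be the average of the $\theta_u$. Each $x$ lies in at most one $K_u$, so the left side of \eqref{eq:cauchy} is at most $2^{1-n}+2/2^n$, as required.

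By \eqref{eq:cauchy}, $\langle a,\omega_n(x)\rangle$ converges uniformly on $Z$ for $a=a_k$. By covariance and density this holds for all $a$ in the predual. The limit is a compatible family of norm at most one. On $I$ it agrees with $\omega$ when paired with the $a_k$ and their translates, so it extends $\omega$.
\end{proof}

\subsection{The main results for functions}

\begin{thm}\label{thm:ideal}
If $G$ is metrizable or $\sigma$-compact, then every $f\in\A_3$ satisfies
\[
\dist(f,\I_3)=\delta_\I(f)=\sup_{x\in I}\|\alpha_x(f)\|_\infty,
\]
and the distance is attained. On every other group, the first equality fails for $\A=\BUC(G)$, $\I=C_0(G)$ and some $f$.
\end{thm}

\begin{proof}
For $x\in I$ we have $\|g*\alpha_x(f)\|\le\dist(g*f,\I)$. Letting $g$ run through an approximate identity gives $\|\alpha_x(f)\|\le\delta_\I(f)$. If $G$ is metrizable, Theorem \ref{thm:ext} gives $f'\in\A_3$ with $f-f'\in\I_3$ and $\|f'\|=\sup_{x\in I}\|\alpha_x(f)\|$. Together with \eqref{eq:easy}, this proves the claim.

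If $G$ is $\sigma$-compact, take a strictly positive $k\in L^1(G)$. The Fourier transforms of $k$ and $kf$ vanish outside an open $\sigma$-compact subgroup of $\widehat G$. Its annihilator $K$ is compact, $G/K$ is metrizable, and $f$ is $K$-invariant. We obtain $f'$ by applying Theorem \ref{thm:ext} to $G/K$ acting on $X/K$.

Suppose now that $G$ is neither metrizable nor $\sigma$-compact, and let $V$ be a compact neighborhood of $0$. Choose open $\sigma$-compact subgroups $G_1\supset V$ of $G$ and $\Gamma_1\supset\{\widehat{\one_V}\ne0\}$ of $\widehat G$. Both have uncountable index. Let $J$ have cardinality $\aleph_1$. Choose characters $\chi_i$, $i\in J$, in distinct cosets of $\Gamma_1$, and points $t_{ij}$, indexed by the two-element subsets of $J$, in distinct cosets of $G_1$. Put
\[
f=\sum_{\{i,j\}}\alpha_{t_{ij}}\big(\one_V(\chi_i+\chi_j)\big).
\]
Let $g\in C_c(G_1)$ and $\eps>0$. By the Riemann--Lebesgue lemma, $\|g*(\one_V\chi_i)\|_\infty<\eps$ for all but finitely many $i$. Hence all but finitely many summands of $g*f$ have norm at most $\|g\|_1+\eps$. Splitting a general $g\in C_c(G)$ along cosets, we get $\delta_\I(f)\le1$.

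If $h\in\I_3$, each set $F_i=\{j:|\int_V\alpha_{-t_{ij}}(h)\overline{\chi_i}|>\eps|V|\}$ is finite. Take a countably infinite $J_0\subset J$, then $j\notin J_0\cup\bigcup_{i\in J_0}F_i$, and then $i\in J_0\setminus F_j$. As $\chi_i\perp\chi_j$ in $L^2(V)$, Bessel's inequality for $\alpha_{-t_{ij}}(f-h)$ gives $\|f-h\|_\infty\ge\sqrt2(1-\eps)$. Thus $\dist(f,\I_3)\ge\sqrt2$.
\end{proof}

For the rest of this subsection, let $G=\R^d$ and $C_0(G)\subset\A$. Then $G$ is an open subset of $X$, and we write $\partial=X\setminus G$. Let $G_x$ be the stabilizer of $x\in X$ and $\Phi\subset\partial$ the set of fixed points. Closed subgroups carry the compact metrizable Chabauty topology, in which $H_\gamma\to H$ means that $\dist(\cdot,H_\gamma)\to\dist(\cdot,H)$ locally uniformly.

\begin{defn}
Put $X_0=X$. Let $X_{k+1}$ be the set of those $x\in X$ which are limits of a net $x_\gamma\in X_k\setminus(x+G)$ whose stabilizers converge to a proper subgroup of $G$. The \emph{rank} $r(\A)$ is the least $k$ for which $X_k$ is a finite, possibly empty, union of compact orbits. If there is no such $k$, then $r(\A)=\infty$.
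\end{defn}

The sets $X_k$ are invariant and decrease, $X_1=\partial$, and $r(\A)\ge1$. If $x_\gamma\to x$, every cluster point of $G_{x_\gamma}$ is contained in $G_x$. So the condition on the stabilizers matters only for $x\in\Phi$. By induction, $Z_k:=X_k\cup\Phi$ is closed, and $Z_k\setminus Z_{k+1}$ is the union of the non-fixed orbits which are open in $Z_k$.

Let $\kappa(\A)$ be the least constant such that $\dist(f,\A_3)\le\kappa(\A)\delta_\A(f)$ for all $f\in L^\infty(G)$, with $\kappa(\A)=\infty$ if there is none.

\begin{thm}\label{thm:main}
Let $C_0(\R^d)\subset\A\subset\BUC(\R^d)$ be as above. Then $\kappa(\A)\le2r(\A)-1$. If $\A$ is separable, then
\[
\kappa(\A)=2r(\A)-1.
\]
\end{thm}

We begin with two lemmas for the upper bound. Fix $f\in L^\infty(G)$ and put $\delta=\delta_\A(f)$. Closures and limits in $L^\infty(G)$ will be weak$^*$; the action of $G$ is jointly continuous on bounded sets. For $x\in X$ define
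\[
C(x)=\bigcap_{O\ni x\text{ open}}\overline{\operatorname{conv}}\{\alpha_t(f):t\in O\cap G\},\qquad
D(x)=\{b:\|b-c\|\le\delta\text{ for all }c\in C(x)\}.
\]
These sets are compact and convex and depend covariantly on $x$. Moreover, $C(x)\neq\emptyset$ and $C$ has closed graph.

\begin{lem}\label{lem:select}
Each $D(x)$ is non-empty, so $C(x)$ has diameter at most $2\delta$. On every locally compact orbit, both $C$ and $D$ have continuous covariant selections.
\end{lem}

\begin{proof}
For a probability density $g$ and $\eps>0$, choose $h\in\A$ with $\|g*f-h\|\le\delta+\eps$. Since $\alpha_t(h)\to\alpha_x(h)$ as $t\to x$, we get $\|g*c-\alpha_x(h)\|\le\delta+\eps$ for all $c\in C(x)$. Let $g$ run through an approximate identity and let $\eps\to0$. Any cluster point of the $\alpha_x(h)$ lies in $D(x)$.

By the Markov--Kakutani theorem, $C(x)$ and $D(x)$ each contain a $G_x$-invariant element $b$. The selection $x+t\mapsto\alpha_t(b)$ is continuous, because a locally compact orbit is homeomorphic to $G/G_x$.
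\end{proof}

\begin{lem}\label{lem:glue}
Let $Y$ be a closed invariant subset of a flow $Z$, let $\omega\in\F(Y)$, and let $\eta$ be bounded, continuous and covariant on $Z\setminus Y$. Suppose that $\|c-\omega(x)\|\le\rho$ for every cluster value $c$ of $\eta$ at a point $x\in Y$. Then $\omega$ has an extension $\Omega\in\F(Z)$ with $\|\Omega(x)-\eta(x)\|\le\rho$ on $Z\setminus Y$.
\end{lem}

\begin{proof}
The closure $\Gamma$ of the graph of $\eta$ is a flow. On its part over $Y$, the map $(x,c)\mapsto c-\omega(x)$ is a compatible family of norm at most $\rho$. By Theorem \ref{thm:ext} it extends to $\theta\in\F(\Gamma)$ with $\|\theta\|\le\rho$. Put $\Omega=\omega$ on $Y$ and $\Omega(x)=\eta(x)-\theta(x,\eta(x))$ elsewhere. Under the quotient map $\Gamma\sqcup Y\to Z$, the map $\Omega$ pulls back to $c-\theta(x,c)$ on $\Gamma$ and to $\omega$ on $Y$. Hence it is continuous.
\end{proof}

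\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $r=r(\A)<\infty$ and $\eps>0$. Say that $\omega\in\F(Y)$ has \emph{error} at most $\rho$ if $\|c-\omega(x)\|\le\rho$ for all $x\in Y$ and $c\in C(x)$. It suffices to find a family on $Z_1=\partial$ with error at most $(2r-1)\delta+\eps$. Indeed, Lemma \ref{lem:glue} with $Z=X$ and $\eta(t)=\alpha_t(f)$ then gives $\Omega(0)\in\A_3$ within this distance of $f$.

On $X_r$, let $\omega$ be a continuous covariant selection of $D$. If $r=1$, we are done. Suppose $r\ge2$.

\emph{Extension to $Z_r$.} For each $x\in\Phi$ choose a constant $\lambda_x\in D(x)$, with $\lambda_x=\omega(x)$ if $x\in X_r$. Since $C$ has closed graph, $x$ has a neighborhood in $\Phi$ at whose points $y$ every constant $\lambda\in C(y)$ satisfies $|\lambda-\lambda_x|<\delta+\eps$. We may assume that it contains no point of the finite set $X_r\cap\Phi$ other than $x$. A partition of unity now extends $\omega$ to $Z_r$, with scalar values on $\Phi$, so that
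\begin{equation}\label{eq:const}
|\lambda-\omega(x)|\le\delta+\eps\qquad\text{for all }x\in\Phi\text{ and all constants }\lambda\in C(x).
\end{equation}
For $x\in\Phi$, the set $C(x)$ contains a constant and has diameter at most $2\delta$. So $\omega$ has error at most $3\delta+\eps$.

\emph{Extension to $Z_{r-1}$.} Let $\eta$ be a continuous covariant selection of $C$ on $Z_{r-1}\setminus Z_r$, and let $c=\lim\eta(x_\gamma)$ with $x_\gamma\to x\in Z_r$. Then $c\in C(x)$. If $x\in X_r$, then $\|c-\omega(x)\|\le\delta$. Otherwise $x\in\Phi\setminus X_r$, and the definition of $X_r$ forces $G_{x_\gamma}\to G$. As $\eta(x_\gamma)$ is $G_{x_\gamma}$-invariant, $c$ is then constant and \eqref{eq:const} applies. So Lemma \ref{lem:glue} applies with $\rho=\delta+\eps$. The resulting family on $Z_{r-1}$ still has error at most $3\delta+\eps$.

\emph{The remaining steps.} A family on $Z_{k+1}$ with error at most $\rho$ extends to one on $Z_k$ with error at most $\rho+2\delta$. To see this, apply Lemma \ref{lem:glue} to a selection of $C$ on $Z_k\setminus Z_{k+1}$. After $r-2$ such steps we reach $Z_1$ with error at most $(2r-1)\delta+\eps$.
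\end{proof}

For the lower bound we use a tree of height $N$. Its nodes are the sets $s\subset\mathbb N$ with $|s|\le N$. Nodes with $|s|=N$ are \emph{leaves}, and the others are \emph{inner} nodes. The children of an inner node $s$ are $sn=s\cup\{n\}$ with $n>\max s$. We write $p\prec s$ if $p$ is a proper initial segment of $s$.

\begin{lem}\label{lem:tree}
Let $\A$ be separable, so that $X$ is metrizable. Let $1\le N\le r(\A)$ be finite and $V\subset G$ a closed ball centered at $0$. There are points $x_s\in X$ with open neighborhoods $O_s$ such that, for every inner node $s$:
\begin{enumerate}[(1)]
\item $x_{sn}\to x_s$, and if $s\ne\emptyset$, then $G_{x_{sn}}$ converges to a subgroup $H_s\ne G$;
\item $O_{sn}\subset O_s$, $\operatorname{diam}O_{sn}\to0$, and the sets $x_s+3V$ and $O_{sn}+3V$, $n>\max s$, are pairwise disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
The set $X_{N-1}$ contains a non-closed orbit or infinitely many orbits. In both cases some $x_\emptyset\in X$ is the limit of a sequence in $X_{N-1}\setminus(x_\emptyset+G)$. Put $O_\emptyset=X$. At any other inner node we will have $x_s\in X_{N-|s|}$, so there is a sequence as in (1) in $X_{N-|s|-1}\setminus(x_s+G)$.

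For each of these sequences $(y_n)$, the compact sets $y_n+3V$ miss $x_s+3V$ and eventually lie in any neighborhood of it. After passing to a subsequence in $O_s$, they lie in pairwise disjoint open sets missing $x_s+3V$. Take these points as the $x_{sn}$, with sufficiently small neighborhoods.
\end{proof}

By (2), all the sets $x_s+3V$ are pairwise disjoint, and so are the sets $O_s+3V$ belonging to incomparable nodes. We may discard children, with their descendants, as long as each remaining inner node keeps infinitely many.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Take the tree for a finite $N\le r(\A)$ and the closed unit ball $V$. We construct $f$ with $\delta_\A(f)\le\frac12$ and $\dist(f,\A_3)\ge N-\frac12$.

\emph{Construction.} Fix $\eps_s>0$ with $\sum_s\eps_s<\infty$. Let $s\ne\emptyset$ be an inner node. Since $H_s$ is a closed null set, there is $\beta\in(0,1)$ with $|(H_s+2\beta V)\cap2V|<\eps_s$. After discarding finitely many children, we have
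\[
|(G_{x_{sn}}+\beta V)\cap2V|<\eps_s\qquad\text{for all }n.
\]
Cover $V$ by finitely many compact subsets of diameter at most $\beta$, and let $E_{sn}$ run through them, each infinitely often. Put $L=x_{sn}-E_{sn}$. For any $x\in X$, the difference of two elements of $\{t\in V:x-t\in L\}$ lies in $(G_{x_{sn}}+\beta V)\cap2V$. Hence $\int_V(\one_L)^x<\eps_s$ for all $x$. Let continuous functions decrease to $\one_L$. By compactness of $X$, as in Dini's theorem, we obtain $\varphi_{sn}\in C(X)$, supported in $O_{sn}+V$, with
\[
\one_L\le\varphi_{sn}\le1,\qquad\sup_{x\in X}\int_V\varphi_{sn}^x\le\eps_s .
\]
For the children $\{n\}$ of the root, choose continuous $0\le\varphi_{\{n\}}\le1$, supported in $O_{\{n\}}+V$ and equal to $1$ on $x_{\{n\}}+V$. With $\sigma_s=(-1)^{\min s}$, put
\[
\psi_\emptyset=\tfrac12\sum_n(-1)^n\varphi_{\{n\}},\qquad
\psi_s=\sigma_s\sum_n\varphi_{sn}\quad(s\ne\emptyset),\qquad
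f=\sum_{s\text{ inner}}\psi_s^0 .
\]
The summands on each level have disjoint supports, so $\|f\|_\infty\le N-\frac12$.

\emph{The convolutions.} A set $x-V$ meets at most one of the sets $O_{sn}+V$ with $s$ fixed. Thus $\sup_x\int_V|\psi_s^x|\le\eps_s$ for $s\ne\emptyset$, and $\sum_s\|g*\psi_s^0\|_\infty<\infty$ for $g\in C_c(G)$. To prove $\delta_\A(f)\le\frac12$, it therefore suffices to show that each finite sum $\sum_{s\in\Sigma}\psi_s$ is within $\frac12$ of $C(X)$.

Choose continuous $0\le\vartheta_s\le1$, $s\in\Sigma$, with disjoint supports and $\vartheta_s=1$ near $x_s+V$. After finitely many continuous summands are removed, $\psi_s$ vanishes outside $\{\vartheta_s=1\}$. For $s\neq\emptyset$, subtract $\sigma_s\vartheta_s/2$ as well. The remaining functions have disjoint supports and modulus at most $\frac12$, as required.

\emph{The distance.} Let $h\in\A_3$ and $\rho=\|f-h\|_\infty$. For each node put
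\[
u_s=\Big(\sum_{p\prec s}\psi_p^{x_s}-\alpha_{x_s}(h)\Big)\Big|_V .
\]
For $p\prec s$, the function $\psi_p$ is continuous on $O_s+V$. Hence
\begin{equation}\label{eq:jump}
u_{sn}-\psi_s^{x_{sn}}|_V\longrightarrow u_s\qquad\text{weak}^*.
\end{equation}
If $s$ is a leaf, all other $\psi_p$ vanish on $O_s+V$. Then $u_s$ is the limit of $\alpha_t(f-h)|_V$ as $G\ni t\to x_s$, so $\|u_s\|\le\rho$.

For $s\ne\emptyset$ let $m_s=\operatorname{ess\,sup}\operatorname{Re}(\sigma_su_s)$. Suppose that $s$ is inner and $\eps>0$. Then $\operatorname{Re}(\sigma_su_s)>m_s-\eps$ on a set of positive measure inside one member of the cover. On this set, $\sigma_s\psi_s^{x_{sn}}=1$ for infinitely many $n$. Averaging \eqref{eq:jump} over it and letting $\eps\to0$ gives $\sup_nm_{sn}\ge m_s+1$. By induction from the leaves, $m_{\{n\}}\le\rho-(N-1)$ for all $n$.

Finally, let $\mu$ be the mean of $\operatorname{Re}u_\emptyset$ over $V$. Applying \eqref{eq:jump} at the root, along even and along odd $n$, gives $\sup_nm_{\{n\}}\ge\frac12+|\mu|$. Hence $\rho\ge N-\frac12$.
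\end{proof}

\subsection{Examples and a consequence}

\begin{exs}
\begin{enumerate}
\item For $\A=C_0(\R^d)+\mathbb C$, the boundary is a point, so $\kappa(\A)=1$.
\item For the radial compactification of $\R^d$, $d\ge2$, the boundary is a sphere of fixed points and $X_2=\emptyset$. So $\kappa(\A)=3$.
\item Let $E\subset\mathbb N$ be a union of $m$-element blocks, separated by gaps tending to infinity, such that every $m$-element subset of $\mathbb Z$ occurs infinitely often up to translation. Let $0\ne b\in C_c((0,\frac12))$, and let $\A$ be generated by $1$, $C_0(\R)$ and the translates of $\sum_{n\in E}\alpha_n(b)$. The boundary can be identified with the set of limit functions of this sum. These are the sums of at most $m$ translates of $b$ by distinct numbers with integer differences. For $1\le k\le m+1$, the set $X_k$ consists of those with at most $m+1-k$ terms. So $r(\A)=m+1$ and $\kappa(\A)=2m+1$.
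\item If $\A$ is generated by $C_0(\R)$, $e^{it}$ and $e^{i\sqrt2t}$, then $X_k=\mathbb T^2$ for all $k\ge1$. So there are functions at distance $1$ from $\A_3$ with arbitrarily small $\delta_\A$.
\end{enumerate}
\end{exs}

Let $C_0(G)\subset\A$, and let $\tau$ be the weak$^*$ topology $\tau_{w^*}$ or the topology $\tau_{u.c.}$ of uniform convergence on compact sets. In \cite{FLW}, $\A_3(\tau)$ consists of those $f\in\A_3$ whose translates converge in $\tau$ at every point of $\partial=X\setminus G$. The subspace $\A_2(\tau)$ is defined by requiring each $\alpha_x(f)$, $x\in\partial$, to be uniformly continuous, and $\A_1(\tau)$ by requiring this family to be uniformly equicontinuous. It is left open there whether $\A_1(\tau)\ne\A_2(\tau)$ can occur.

\begin{prop}\label{prop:open}
\begin{enumerate}[(1)]
\item On every group, $\A_1(\tau_{u.c.})=\A_2(\tau_{u.c.})=\A_3(\tau_{u.c.})$.
\item On $\R^d$, we have $\A_1(\tau_{w^*})\ne\A_2(\tau_{w^*})$ if and only if $\partial\setminus\Phi$ contains infinitely many pairwise disjoint, non-empty, relatively open invariant sets. This is the case for $\A=\BUC(\R^d)$.
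\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be a compact neighborhood of $0$.

(1) Let $f\in\A_3(\tau_{u.c.})$. If $t_\gamma\to x\in\partial$ and $y_\gamma\to0$, then also $t_\gamma+y_\gamma\to x$. By compactness of $X$, it follows that $\|\one_V\alpha_t(\alpha_y(f)-f)\|\to0$ jointly as $t\to\infty$ and $y\to0$. Passing to limits gives $\sup_{x\in\partial}\|\one_V(\alpha_y\alpha_x(f)-\alpha_x(f))\|\to0$. The factor $\one_V$ can be dropped because $\partial$ is invariant.

(2) Given such sets $O_n$, pick $z_n\in O_n$. Each set $\{t:x-t=z_n\}$ is null. The Dini argument above gives $\varphi_n\in C_c(O_n)$ with $0\le\varphi_n\le1=\varphi_n(z_n)$ and $\sup_{x\in\partial}\int_V\varphi_n^x\le2^{-n}$. Then $\omega(x)=\sum_n\varphi_n^x$ lies in $\F(\partial)$. Each $\omega(x)$ is uniformly continuous, since at most one summand is non-zero. But $\omega(z_n)(0)=1$ and $\int_V\omega(z_n)\to0$, so the family is not equicontinuous. By Theorem \ref{thm:ext} it is the family of limit functions of some $f\in\A_3$.

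Conversely, suppose that there are no such sets, and let $f\in\A_2(\tau_{w^*})$. The non-constant limit functions of $f$ form a second countable locally compact space $\Lambda$, which likewise has no infinite disjoint family of non-empty open invariant sets. Every non-empty open invariant subset of $\Lambda$ therefore contains one in which any two such subsets meet; otherwise repeated splitting would give an infinite family. By Baire's theorem, a set of this kind has a dense orbit. A maximal disjoint family of them is finite and has dense union. So every element of $\Lambda$ is a weak$^*$ limit of translates of one of finitely many uniformly continuous functions, and inherits its modulus of continuity.

For $\BUC(\R^d)$, take disjoint infinite subsets $E_n$ of $\{(4^k,0,\dots,0):k\in\mathbb N\}$ and $0\ne b\in C_c(\R^d)$. Let $O_n$ be the set of $x\in\partial$ at which $\sum_{t\in E_n}\alpha_t(b)$ has a non-zero limit function.
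\end{proof}

\section{Distance estimates in quantum harmonic analysis}\label{sec:q}

Let $\Xi$ be a non-compact abelian phase space as in \cite{FG,FLW}, with its strongly continuous irreducible projective representation $(U_t)$ on $\Hi$. We do not need the integrability assumption of \cite{FLW}. Put $\alpha_t(B)=U_tBU_t^*$. We identify $\xi\in\Xi$ with the character $\chi_\xi$ given by $\alpha_t(U_\xi)=\overline{\chi_\xi(t)}U_\xi$. With $R$ the parity operator, the convolutions are
\[
h*A=A*h=\int_\Xi h(t)\alpha_t(A)\,dt,\qquad A*B(t)=\operatorname{Tr}(A\,\alpha_t(RBR)).
\]

We use the following facts from \cite{W,FG}; see also \cite[Theorems 3.1--3.3]{FLW}. Convolution is associative and commutes with translations. For $A$ in the trace class $\mathcal T^1$ we have $\|A*h\|\le\|A\|_{\mathcal T^1}\|h\|_\infty$. The functions $A'*A$ with $A,A'\in\mathcal T^1$ span a dense subspace of $L^1(\Xi)$. The matrix coefficients of $U$ vanish at infinity, and $\int|\langle\zeta,U_t\zeta'\rangle|^2dt=\|\zeta\|^2\|\zeta'\|^2$. Fix a unit vector $v$ and put
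\[
P=v\otimes v,\qquad W\zeta(t)=\langle\zeta,U_tv\rangle .
\]
Then $W:\Hi\to L^2(\Xi)$ is an isometry and $P*h=W^*hW$, where $h$ acts by multiplication.

Let $\A,\I,X,I$ be as at the beginning of Section \ref{sec:cl}, with $G=\Xi$. The corresponding spaces $\A_{0,op}$ and $\I_{0,op}$ are the closed spans of $\mathcal T^1*\A$ and $\mathcal T^1*\I$. The space corresponding to $\BUC(\Xi)$ is the $C^*$-algebra $\mathcal C_1$ of operators with norm continuous translates, and that corresponding to $C_0(\Xi)$ is the ideal $\mathcal K$ of compact operators. We define $\A_{3,op}$, $\I_{3,op}$, $\F(Z)$ and $\F_s(Z)$ as before, with $\mathcal L(\Hi)=(\mathcal T^1)^*$ in place of $L^\infty(G)$. Finally,
\[
\delta_\A(B):=\sup_{\|g\|_{L^1}\le1}\dist(g*B,\A_{0,op}),
\]
and $\delta_\I(B)$ is defined in the same way.

\subsection{Compatible families of limit operators}

\begin{thm}\label{thm:opideal}
Let $\Hi$ be separable. Then the extension statement of Theorem \ref{thm:ext} holds for compatible families of operators. Every $B\in\A_{3,op}$ satisfies
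\[
\dist(B,\I_{3,op})=\delta_\I(B)=\sup_{x\in I}\|\alpha_x(B)\|,
\]
and the distance is attained.
\end{thm}

\begin{proof}
For $A=\eta'\otimes\eta=\langle\cdot,\eta\rangle\eta'$, the Cauchy--Schwarz inequality gives
\[
\|(A*h)\zeta\|^2\le\|\eta'\|^2\int|h(t)|^2|\langle\zeta,U_t\eta\rangle|^2\,dt .
\]
For $\varphi\in C(Z)$, the map $x\mapsto\varphi^x$ is continuous for locally uniform convergence. Hence $x\mapsto A*\varphi^x$ lies in $\F_s(Z)$, first for $A$ of rank one and then for all $A\in\mathcal T^1$. Property (P2) follows by taking $u(x)=P*\varphi^x$ with the same $\varphi$ as before.

For $\omega\in\F(I)$ we have
\[
(A'*A)*\omega(x)=A'*\varphi^x,\qquad\text{where }\varphi(x)=(A*\omega(x))(0).
\]
This gives (P1) for $g=A'*A$. It follows for all $g$, because a $*$-homomorphism of $C^*$-algebras has closed range. The same observations show that $L^1*\A_{3,op}\subset\A_{0,op}\subset\A_{3,op}$, and likewise for $\I$. So \eqref{eq:easy} holds for operators. Since $\mathcal T^1$ is separable, the proofs of Theorem \ref{thm:ext} and of the metrizable case of Theorem \ref{thm:ideal} now apply as written.
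\end{proof}

As in \cite{FLW}, let $B_{0,w}(\Hi)$ and $B_0(\Hi)$ consist of the operators with $\alpha_t(B)\to0$ as $t\to\infty$ in the weak$^*$ and the strong$^*$ topology, respectively. Membership in $B_{0,w}(\Hi)$ is the Tauberian condition that $A*B\in C_0(\Xi)$ for all $A$ in a regular subset of $\mathcal T^1$. For $\A=\BUC(\Xi)$, the theorem says that \emph{every} bounded operator satisfies
\[
\dist(B,B_{0,w}(\Hi))=\sup_{\|g\|_{L^1}\le1}\|g*B+\mathcal K\|=\sup_{x\in\partial}\|\alpha_x(B)\|,
\]
and that $\mathcal L(\Hi)/B_{0,w}(\Hi)\cong\F(\partial)$ isometrically. This extends the description of $\mathcal C_1/\mathcal K$ by equicontinuous families in \cite{F} and \cite[Theorem 3.7]{FLW}.

\subsection{The Tauberian constant for operators}

Let $\kappa_{op}(\A)$ be the least constant such that $\dist(B,\A_{3,op})\le\kappa_{op}(\A)\delta_\A(B)$ for all $B\in\mathcal L(\Hi)$, or $\infty$ if there is none.

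\begin{thm}\label{thm:opmain}
Let $\Xi=\R^{2d}$ and $C_0(\Xi)\subset\A$. Then $\kappa_{op}(\A)\le2r(\A)-1$. If $\A$ is separable, then also $\kappa_{op}(\A)\ge\sqrt{r(\A)}$.
\end{thm}

\begin{proof}
The proof of the upper bound in Theorem \ref{thm:main} carries over unchanged. The extension theorem is available, $\A_{0,op}\subset\A_{3,op}$, and invariant operators are scalar by irreducibility.

For the lower bound, put $A_\xi=U_\xi P$, so that $A_\xi*h=U_\xi(P*(\overline{\chi_\xi}h))$. By the vector-valued Riemann--Lebesgue lemma, $\|g*A_\xi\|_{\mathcal T^1}\to0$ as $\xi\to\infty$, for each $g\in L^1$. Moreover,
\[
|\langle(A_\xi*h)\zeta,\zeta'\rangle|\le\int|h(t)|\,|W\zeta(t)|\,|W\zeta'(t+\xi)|\,dt.
\]
Suppose that $|h_j|\le\one_{E_j}$, where the $E_j$ are pairwise disjoint and so are the $E_j+\xi_j$. Then
\begin{equation}\label{eq:orth}
\sum_j|\langle(A_{\xi_j}*h_j)\zeta,\zeta'\rangle|\le\|\one_{\bigcup_jE_j}W\zeta\|_2\,\|\zeta'\|.
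\end{equation}
Let $N\le r(\A)$ be finite and $0<\eps<1$. Choose a closed ball $V$ centered at $0$ with $\|\one_{V^c}Wv\|_2\le\eps$, and take the tree of Lemma \ref{lem:tree}.

\emph{Step 1: frequencies.} Put $\xi_\emptyset=0$. For the other inner nodes we choose $\xi_s\in H_s^\perp$, one at a time, with two properties. First, $\sum_s\|g*A_{\xi_s}\|_{\mathcal T^1}<\infty$ for all $g$ in a countable dense subset of $L^1$. Second, with $z_s=x_s-\xi_s$, the sets $z_s+2V$ are pairwise disjoint.

The first property holds if each $\xi_s$ is large enough. The second concerns only nodes on a common orbit, and a fixed point carries at most one node. Consider any other orbit, with stabilizer $H$. The group $H^\perp$ is unbounded and is contained in $H_s^\perp$ for the nodes $s\neq\emptyset$ on this orbit. If the image of $H^\perp$ in $\Xi/H$ is relatively compact, the pigeonhole principle gives arbitrarily large $\xi_s\in H^\perp\cap(H+V)$. Then $z_s+2V\subset x_s+3V$, and these sets are disjoint. Otherwise, there are arbitrarily large $\xi_s\in H^\perp$ for which $z_s$ avoids the finitely many earlier sets $z_p+4V$.

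\emph{Step 2: pruning.} We arrange that on each level $1\le k<N$ the sets $O_s-\xi_s+V$ are pairwise disjoint. We use two standard Ramsey arguments, which give convergence (cf.\ \cite{KS}) and a free set. Put $y_s=z_s$ for $|s|=k$, and recursively let $y_p=\lim_ny_{pn}$ along a fixed free ultrafilter for $|p|<k$. Choose $n_1<n_2<\dots$ such that $y_{pn_j}$ is within $2^{-j}$ of $y_p$ whenever $p\subset\{n_1,\dots,n_{j-1}\}$ and $|p|<k$. Then $p\mapsto y_p$ is continuous on the compact space of subsets of $M=\{n_1,n_2,\dots\}$ of size at most $k$.

For $|p|<k$, the set $y_p+V$ meets $z_s+V$ for at most one $s$ of size $k$. If it does, pick $j(p)\in s\setminus p$. Color each $q\subset M$ with $1\le|q|\le k$ by the set of positions of those $i\in q$ for which $j(q\setminus\{i\})=i$. By Ramsey's theorem, we can shrink $M$ so that the color depends only on $|q|$. The color is then empty, since otherwise two sets $q$ differing in just one position would give two values of the same $j(p)$. So, within $M$, no $y_p+V$ with $|p|<k$ meets any $z_s+V$ with $|s|=k$.

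Consequently, each of these sets $z_s+V$ has positive distance from the union of the others, and they have pairwise disjoint open neighborhoods. Do this successively for all levels, keeping only the nodes contained in $M$. Then shrink the $O_s$ accordingly, and discard finitely many children of each node to restore $O_{sn}\subset O_s$. Renumber the children of each node as $n=1,2,\dots$.

\emph{Step 3: the operator.} The map $H\mapsto H^\perp$ is continuous in the Chabauty topology \cite{Co}. So there are $\xi_{s,n}$ annihilating the stabilizer of $x_{sn}$ with $\xi_{s,n}\to\xi_s$; at the root take $\xi_{\emptyset,n}=0$. By Tietze's theorem there are $\varphi_{sn}\in C(X)$, supported in $O_{sn}+V$, with $|\varphi_{sn}|\le1$ and $\varphi_{sn}^{x_{sn}}=\chi_{\xi_{s,n}}$ on $V$. Put
\[
\psi_s=\sum_n(-1)^n\varphi_{sn},\qquad B=\sum_{s\text{ inner}}A_{\xi_s}*\psi_s^0 .
\]
By Step 2 and \eqref{eq:orth}, applied on each level, the series converges weak$^*$ and $\|B\|\le N$.

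Let $\Sigma$ be a finite set of inner nodes. The sets $x_s+V$, $s\in\Sigma$, are pairwise disjoint, and so are the $z_s+V$. After finitely many summands are removed from each $\psi_s$, \eqref{eq:orth} therefore applies to all $s\in\Sigma$ at once. So the partial sum over $\Sigma$ is within distance $1$ of $\A_{0,op}$, and
\[
\dist(g*B,\A_{0,op})\le\|g\|_1+\sum_{s\notin\Sigma}\|g*A_{\xi_s}\|_{\mathcal T^1}.
\]
By Step 1, $\delta_\A(B)\le1$.

\emph{Step 4: the distance.} Let $B'\in\A_{3,op}$ and $\rho=\|B-B'\|$. Define vectors
\[
u_s=\sum_{p\prec s}\big(A_{\xi_p}*(\one_V\psi_p^{x_s})\big)v-\alpha_{x_s}(B')v,\qquad b_s=U_{\xi_s}(P*\one_V)v .
\]
Then $\|b_s\|\ge1-\eps$. As in \eqref{eq:jump}, $u_{sn}-(-1)^nb_s\to u_s$ weakly. The parallelogram law gives
\[
\sup_n\|u_{sn}\|^2\ge\max_\pm\|u_s\pm b_s\|^2\ge\|u_s\|^2+(1-\eps)^2 .
\]
If $s$ is a leaf and $t\in O_s\cap\Xi$, then $\alpha_t(B)v$ differs from $\sum_{p\prec s}(A_{\xi_p}*(\one_V\psi_p^t))v$ by at most $N\eps$, again by \eqref{eq:orth}. Letting $t\to x_s$ gives $\|u_s\|\le\rho+N\eps$. Hence $\rho\ge\sqrt N(1-\eps)-N\eps$. Since $\eps$ was arbitrary, $\kappa_{op}(\A)\ge\sqrt N$.
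\end{proof}

\begin{rem}
As a function of the rank, the upper bound cannot be lowered by more than $2$. Let $\mathcal B\supset C_0(\R)$ be a separable algebra as in Theorem \ref{thm:main}. Regard its elements as functions of position on $\R^2$, and put $\A=\mathcal B+C_0(\R^2)$. The boundary for $\A$ is the whole compactification for $\mathcal B$, so $r(\A)=r(\mathcal B)+1$. A multiplication operator $M_f$ satisfies $\delta_\A(M_f)\le\delta_{\mathcal B}(f)$. If $B'\in\A_{3,op}$, then as $p\to\infty$ the operators $\alpha_{(0,p)}(B')$ converge to an operator commuting with all modulations. This limit is $M_h$ for some $h\in\mathcal B_3$, and $\|f-h\|\le\|M_f-B'\|$. Hence $\kappa_{op}(\A)\ge\kappa(\mathcal B)=2r(\A)-3$.
\end{rem}

\subsection{The optimal classes in Pitt's theorem}

We return to an arbitrary phase space. Let $\mathcal R$ be the set of those $B$ for which $\{\alpha_t(B)\zeta:t\in\Xi\}$ and $\{\alpha_t(B^*)\zeta:t\in\Xi\}$ are relatively compact for every $\zeta\in\Hi$. Equivalently, the translates of $B$ converge strong$^*$ to all its limit operators, so $\mathcal R$ is the space $\BUC_{3,op}(\tau'_{s^*})$ of \cite{FLW}. It is the $C^*$-algebra $\F_s(X)$ for $\A=\BUC(\Xi)$. It contains $\mathcal C_1$ by the first paragraph of the proof of Theorem \ref{thm:opideal}, which does not use separability.

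The operator version of Pitt's theorem has two forms. The first is $\mathcal C_1\cap B_{0,w}(\Hi)=\mathcal K$; see \cite{W}, \cite[Theorem 5.2]{LS} and \cite[Theorem 3.3]{FLW}. The second is $\operatorname{SO}(\Hi)\cap B_{0,w}(\Hi)=B_0(\Hi)$ \cite[Corollary 3.21]{FLW}, where $\operatorname{SO}(\Hi)$ consists of the elements of $\mathcal R$ with uniformly equicontinuous limit operators. On $L^2(\R)$, multiplication by $\one_{[0,\infty)}$ lies in $\mathcal R\setminus\operatorname{SO}(\Hi)$, since it is one of its own limit operators and is not in $\mathcal C_1$. We now prove converses to both forms.

\begin{thm}\label{thm:pitt}
Let $\mathcal V\subset\mathcal L(\Hi)$ be a linear subspace with $1\in\mathcal V$ and $\mathcal C_1\mathcal V\mathcal C_1\subset\mathcal V$.
\begin{enumerate}[(1)]
\item $\mathcal V\cap B_{0,w}(\Hi)\subset\mathcal K$ if and only if $\mathcal V=\mathcal C_1$.
\item $\mathcal V\cap B_{0,w}(\Hi)\subset B_0(\Hi)$ if and only if $\mathcal V\subset\mathcal R$.
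\end{enumerate}
\end{thm}

The commutator argument in the proof of (1) is familiar from the theory of quasi-local operators \cite{ST}. Compare also the description of the Fock--Toeplitz algebra as an essential commutant in \cite{Ha}.

\begin{proof}
Sufficiency in (1) was recalled above, and sufficiency in (2) is immediate from the definition of $\mathcal R$.

(1) Let $B\in\mathcal V\setminus\mathcal C_1$ with $\|B\|\le1$, and put $T=WBW^*$. By irreducibility, $P*\chi_\xi=c(\xi)U_\xi$ for a scalar $c(\xi)$, and $|c(\xi)|\ge|\int\chi_\xi|Wv|^2|\to1$ as $\xi\to0$. Since $W^*[T,\chi_\xi]W=c(\xi)[B,U_\xi]$, there is $\eps>0$ such that $\|[T,\chi_\xi]\|>2\eps$ for $\xi$ arbitrarily close to $0$.

Fix an integer $m>8/\eps$, and let $K\subset\Xi$ be compact. The real or imaginary part $h$ of a suitable $\chi_\xi$ satisfies $\|[T,h]\|>\eps$, and $|h(t)-h(t')|<1/m$ whenever $t-t'\in K$. Put $Y_j=\{j\le mh<j+1\}$ for $|j|\le m$. Then $[T,h]$ is within $2/m$ of $\sum_{i,j}\frac{j-i}m\one_{Y_i}T\one_{Y_j}$, and the terms with $|i-j|=1$ contribute at most $2/m$. Hence some $E=Y_i$ and $F=Y_j$ with $|i-j|\ge2$ satisfy
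\begin{equation}\label{eq:far}
(E-F)\cap K=\emptyset,\qquad\|\one_ET\one_F\|>3\eps',
\end{equation}
where $\eps'=\eps/(12(2m+1)^2)$ does not depend on $K$. By inner regularity, we may replace $E$ and $F$ by compact subsets.

We can also make $E$ and $F$ avoid $K$, at the cost of replacing $3\eps'$ by $\eps'$. Indeed, $\one_KW$ is Hilbert--Schmidt, so there is a compact $L$ with $\|\one_KT\one_{L^c}\|<\eps'$ and $\|\one_{L^c}T\one_K\|<\eps'$. Apply \eqref{eq:far} to $K\cup(K-L)\cup(L-K)$. If one of $E,F$ meets $K$, the other misses $L$. So removing $K$ from both sets loses at most $2\eps'$.

Start with a compact symmetric neighborhood $K_1$ of $0$. Recursively, take such sets $E_n,F_n$ for $K=K_n+K_n$, and a compact symmetric $K_{n+1}\supset(K_n+K_n)\cup E_n\cup F_n$. Then $E_n-F_k$ misses $K_{\max(n,k)}$. Put
\[
E=\bigcup_nE_n,\quad F=\bigcup_nF_n,\quad C=(P*\one_E)^{1/2},\quad D=(P*\one_F)^{1/2}.
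\]
We have $C,D\in\mathcal C_1$, so $CBD\in\mathcal V$. Every compact subset of the open subgroup $\bigcup_nK_n$ lies in some $K_n$. Hence, for compact $L$, the set of $t$ for which both $E+t$ and $F+t$ meet $L$ is relatively compact. It follows that
\[
|\langle\alpha_t(CBD)\zeta,\zeta'\rangle|\le\|\one_{F+t}W\zeta\|_2\,\|\one_{E+t}W\zeta'\|_2\longrightarrow0\qquad(t\to\infty),
\]
so $CBD\in B_{0,w}(\Hi)$. If $CBD$ were compact, the polar decompositions of $\one_EW$ and $\one_FW$ would make $\one_ET\one_F$ compact. This is impossible, since the $F_n$ are disjoint and $\|\one_{E_n}T\one_{F_n}\|>\eps'$.

(2) Let $B\in\mathcal V\setminus\mathcal R$. Passing to adjoints if necessary, and choosing the unit vector $v$ suitably, we find points $t_n$ and a vector $w$ such that
\[
\eta_n:=\alpha_{-t_n}(B)v-w\to0\text{ weakly},\qquad\inf_n\|\eta_n\|>0.
\]
By strong continuity, $t_n\to\infty$. Let $V$ be a compact neighborhood of $0$, and let $Q=\{U_yv,U_yw:y\in V\}$, a compact set. Put $a=|Wv|\in C_0(\Xi)$. After passing to a subsequence, the sets $t_n+\{a^{1/2}\ge2^{-n}\}$ are pairwise disjoint, and
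\[
\sum_{n\ne k}\ \sup_{\zeta,\zeta'\in Q}|\langle U_{t_n}\zeta,U_{t_k}\zeta'\rangle|<\infty .
\]
Estimating Gram matrices shows that $S_\zeta:\ell^2\to\Hi$, $e_n\mapsto U_{t_n}\zeta$, is bounded for $\zeta\in Q$, and that
\[
\|S_\zeta-S_{\zeta'}\|^2\le\|\zeta-\zeta'\|^2+\sum_{n\ne k}|\langle U_{t_n}(\zeta-\zeta'),U_{t_k}(\zeta-\zeta')\rangle| .
\]
By dominated convergence, $\zeta\mapsto S_\zeta$ is norm continuous on $Q$. Since $\alpha_y(S_wS_v^*)=S_{U_yw}S_{U_yv}^*$, we get $S_wS_v^*\in\mathcal C_1$, and likewise $S_vS_v^*\in\mathcal C_1$. Thus
\[
T:=(BS_v-S_w)S_v^*=\sum_nU_{t_n}\eta_n\otimes U_{t_n}v
\]
belongs to $\mathcal V$. Since $S_v^*U_{t_n}v-e_n\to0$, we have $\|\alpha_{-t_n}(T)v\|-\|\eta_n\|\to0$. Hence $T\notin B_0(\Hi)$.

On the other hand, for $\zeta\in\Hi$,
\[
|\langle\alpha_{-t}(T)v,\zeta\rangle|\le\sum_na(t-t_n)\,|\langle\eta_n,U_{t-t_n}\zeta\rangle| .
\]
The disjointness above gives $\sum_na(t-t_n)^{1/2}\le2$. Also $\sup_ya(y)^{1/2}|\langle\eta_n,U_y\zeta\rangle|\to0$, because $a\in C_0(\Xi)$ and $\eta_n\to0$ weakly. So the series converges uniformly, and its sum lies in $C_0(\Xi)$. Therefore every limit operator of $T$ annihilates $v$. The set of limit operators is translation-invariant and $v$ is cyclic, so they all vanish. Thus $T\in B_{0,w}(\Hi)$.
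\end{proof}

\subsection*{Notation}
\begin{tabular}{ll}
$X$, $\partial$, $\Phi$, $I$ & compactification, boundary, fixed points, hull of $\I$\\
$\varphi^x$ & the function $t\mapsto\varphi(x-t)$\\
$\F(Z)$, $\F_s(Z)$ & weak$^*$ and strong$^*$ continuous compatible families\\
$\delta_\A$, $\delta_\I$ & supremum of the distances of normalized convolutions\\
$X_k$, $Z_k$, $r(\A)$ & derived sets, $X_k\cup\Phi$, rank\\
$\kappa(\A)$, $\kappa_{op}(\A)$ & best constants for functions and for operators\\
$\mathcal C_1$, $\mathcal R$ & uniformly continuous operators, operators with strong$^*$ limit operators
\end{tabular}

\end{document}
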